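\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Diff}{\mathbf{Diff}^\infty}
\newcommand{\Map}{\underline{\mathbf{Diff}}^\infty}
\newcommand{\R}{\mathbf{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\title{The differentiable Oka principle without partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A manifold satisfies the differentiable Oka principle if the shape of every sheaf of maps out of it is the corresponding mapping homotopy type. Clough proved this for paracompact manifolds modelled on Hilbert, nuclear Fr\'echet or nuclear Silva spaces, using smooth partitions of unity.

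We determine exactly for which separable Banach spaces $E$ the principle holds for all paracompact $E$-manifolds: it is necessary and sufficient that some bounded smooth map $E\to E$ be the identity near the origin. Sufficiency extends to separable Fr\'echet spaces and Silva spaces, and covers manifolds without smooth partitions of unity, such as spaces of continuous loops.

Finally, we show that $\ell^p$ satisfies the criterion iff $p$ is an even integer, answering a question of Belitskii and Rayskin. In particular, $\ell^1$ contains a contractible open subset which is not smoothly contractible.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

One expects the homotopy type of a space of smooth maps to depend only on the homotopy types of the source and the target. This can be made precise in the $\infty$-topos $\Diff$ of differentiable sheaves, where the shape functor $\pi_!\colon\Diff\to\mathcal S$ supplies the underlying homotopy types. An object $A$ satisfies the \emph{differentiable Oka principle}, or is \emph{Oka cofibrant}, if the comparison map
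\begin{equation}\label{comparison}
\pi_!\Map(A,X)\to\mathcal S(\pi_!A,\pi_!X)
\end{equation}
is an equivalence for every differentiable sheaf $X$. Berwick-Evans, Boavida de Brito and Pavlov proved that finite dimensional manifolds are Oka cofibrant \cite{BBP24}. Clough extended this to paracompact Hausdorff manifolds modelled on Hilbert spaces, nuclear Fr\'echet spaces or nuclear Silva spaces \cite{Clo23}.

These manifolds all admit smooth partitions of unity, whereas many Banach manifolds do not. Topologically this makes no difference, as every paracompact Banach manifold has the homotopy type of a CW complex \cite{Pal66}. It is thus natural to ask whether every such manifold is Oka cofibrant. The answer turns out to be governed by the following notion of Belitskii and Rayskin \cite{BR19}, whose name abbreviates ``bounded local identity''. A locally convex space $E$ has the \emph{blid property} if for every neighbourhood $V$ of $0$ there is a smooth map $E\to V$ which is the identity near $0$. This is much weaker than admitting smooth bump functions. For instance, $C[0,1]$ has the blid property, since functions may be truncated pointwise.

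Our first result is the following (see \S\ref{domination}).

\begin{atheorem}\label{A}
Let $M$ be a paracompact Hausdorff manifold, each connected component of which either
\begin{enumerate}[label={\normalfont(\roman*)}]
\item admits smooth partitions of unity, or
\item is locally modelled on separable Fr\'echet spaces or Silva spaces with the blid property.
\end{enumerate}
Then $M$ satisfies the differentiable Oka principle.
\end{atheorem}

Hilbert manifolds fall under (i) (see \cite{Tor73}, \cite[\S16, \S27]{KM97}), and the nuclear cases fall under (ii), so Theorem \ref{A} contains Clough's theorem. The new content is (ii). For separable Banach spaces it is optimal (see \S\ref{rigid}).

\begin{atheorem}\label{B}
For a separable Banach space $E$ the following are equivalent:
\begin{enumerate}[label={\normalfont(\Roman*)}]
\item $E$ has the blid property.
\item Every paracompact Hausdorff manifold modelled on $E$ is Oka cofibrant.
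\item Every open subset of $E$ is Oka cofibrant.
\item Every contractible open subset of $E$ is smoothly contractible.
\end{enumerate}
\end{atheorem}

To prove Theorem \ref{A} we show that $M$ is a smooth homotopy retract of a Hilbert manifold, built from the nerve of a cover. In place of a partition of unity we use a one-parameter family of functions which, near each point, becomes subordinate to the cover once the parameter is large. For the converse we construct, in any separable Banach space without the blid property, a contractible open set containing a point which no smooth deformation of the identity can move.

We do not know whether Theorem \ref{B} holds for non-separable Banach spaces, nor whether the blid property is necessary for general separable Fr\'echet spaces.

\subsection{Applications to Banach manifolds}

Let $K$ be a compact metrisable space and $N$ a finite dimensional manifold. The space $C(K,N)$ of continuous maps is a metrisable Banach manifold, modelled on spaces of continuous sections of vector bundles over $K$ \cite{Eel66}. These have the blid property (Example \ref{examples}), so $C(K,N)$ is Oka cofibrant. For $K=S^1$ and $\dim N>0$ the model spaces contain $\ell^1$, and so admit no smooth bump function \cite{BF66}. Theorem \ref{A} likewise applies to all paracompact Hausdorff manifolds modelled on separable $C^*$-algebras.

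For the Lebesgue spaces we obtain a dichotomy (see \S\ref{lp}).

\begin{atheorem}\label{C}
Let $1\le p<\infty$. The spaces $\ell^p$ and $L^p[0,1]$ satisfy the conditions of Theorem \ref{B} iff $p$ is an even integer. For all other $p$, every Banach space containing a complemented copy of $\ell^p$ has a contractible open subset which is neither smoothly contractible nor Oka cofibrant.
\end{atheorem}

\subsection{Organisation}

In \S\ref{basic} we collect what we need about Oka cofibrant objects and the blid property. In \S\ref{extension} we prove an extension theorem for smooth maps, which we use in \S\ref{proof} to prove Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in \S\ref{counter}. We adopt the following conventions.
\begin{itemize}
\item A \emph{model space} is a real Fr\'echet space or a Silva space (a countable inductive limit of Banach spaces along compact injections). Manifolds are locally modelled on model spaces.
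\item A map is \emph{smooth} if it sends smooth plots to smooth plots, so that manifolds form a full subcategory of $\Diff$. Smooth maps of manifolds are continuous \cite[4.11]{KM97}. Between open subsets of Banach spaces they are the usual $C^\infty$-maps.
\item A \emph{convex open set} in a manifold is an open subset of a chosen chart with convex image. Convex combinations in it are formed in that chart.
\item A smooth homotopy is a smooth map $M\times\R\to N$.
\item ``Near $A$'' means ``on some open neighbourhood of $A$''.
\item We fix a smooth $\vartheta\colon\R\to[0,1]$ with $\vartheta^{-1}(0)=(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$.
\end{itemize}

\subsection{Relation to other work}

The closest results are those of Clough \cite{Clo23} and Kihara \cite{Kih23}; see also \cite{Pav22} for a model categorical treatment. Kihara shows that hereditarily smoothly paracompact, semiclassical manifolds have the smooth homotopy type of a cofibrant diffeological space. Case (i) of Theorem \ref{A} is essentially a combination of his work with Clough's. Our proof of Theorem \ref{A} takes the Hilbert case of Clough's theorem as an input. The domination of a manifold by a nerve, and the barycentres of \S\ref{barycentres}, adapt ideas of Milnor \cite{Mil59} and Palais \cite{Pal66}.

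The idea of extending smooth functions along an exhaustion by finite unions of convex sets, in the absence of bump functions, is due to Atkin \cite{Atk01,Atk02}. Proposition \ref{tietze} is a variant of his theorems. Patyi and Simon \cite{PS08} prove vanishing theorems for real analytic sheaves, also without partitions of unity.

Banach spaces without the blid property were known to exist by work of D'Alessandro and H\'ajek \cite{DH14}. The case of $\ell^p$ is posed in \cite[Question 5.1]{BR19}, and we know of no earlier answer. Our proof is modelled on the variational proof that $\ell^p$ has no smooth bump function (see \cite{BF66}, \cite[Ch.~V]{DGZ93}). The open sets of \S\ref{rigid} are suggested by Hartogs domains in complex analysis, where contractible domains which are not holomorphically contractible are known \cite{ZL79}.

\section{Basic definitions and properties}\label{basic}

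\subsection{Oka cofibrant objects}

The functor $\pi_!$ preserves colimits and finite products, sends $\R$ to the point, and is computed by the smooth singular complex \cite[\S6.1, \S6.2.1]{Clo23}. In particular, for manifolds $M,N$ the connected components of $\pi_!\Map(M,N)$ are the smooth homotopy classes of smooth maps $M\to N$.

\begin{theorem}[{\cite[\S7.2.3]{Clo23}}]\label{hilbert}
Paracompact Hausdorff manifolds locally modelled on Hilbert spaces are Oka cofibrant. \qed
\end{theorem}

\begin{lemma}\label{retract}
Let $f\colon M\to P$ and $g\colon P\to M$ be smooth maps such that $gf$ is smoothly homotopic to $\id_M$. If $P$ is Oka cofibrant, then so is $M$.
\end{lemma}

\begin{proof}
A smooth homotopy $M\times\R\to M$ induces a homotopy $\Map(M,X)\times\R\to\Map(M,X)$. Hence $gf$ acts as the identity, up to homotopy, on both sides of (\ref{comparison}). In the homotopy category of $\mathcal S$ the comparison map for $M$ is therefore a retract of the one for $P$.
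\end{proof}

We will use the nerve theorem in the following form \cite[Cor.~4G.3]{Hat02}. If an open cover of a paracompact space has all non-empty finite intersections contractible, then the space is homotopy equivalent to the nerve of the cover.

\begin{lemma}\label{contractible}
If a contractible open subset $U$ of a Banach space is Oka cofibrant, then it is smoothly contractible.
\end{lemma}

\begin{proof}
Cover $U$ by open balls. Their non-empty finite intersections are convex, and so have trivial shape. By descent $\pi_!U$ is the nerve of the cover, which is contractible by the nerve theorem. Thus $\pi_!\Map(U,U)$ is contractible, and $\id_U$ is smoothly homotopic to a constant map.
\end{proof}

\subsection{The blid property}

By rescaling, a Banach space has the blid property iff it admits one bounded smooth self-map which is the identity near $0$.

\begin{example}\label{examples}
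The blid property passes to finite products and, by composing with a projection, to complemented subspaces. It holds in the following cases (for 1 and 2 see \cite{BR19}).
\begin{enumerate}
\item Suppose that the topology of $E$ is defined by a directed family of seminorms $q$, each of which has a smooth power $q^k$. Then the maps $x\mapsto(1-\vartheta(cq(x)^k))x$, for $c>0$, exhibit the blid property. This covers nuclear spaces, whose topologies are defined by Hilbertian seminorms, and $\ell^p$ and $L^p[0,1]$ for even $p$.
\item Let $h\in C_c^\infty(\R)$ be the identity near $0$. For compact $K$, the map $x\mapsto h\circ x$ exhibits the blid property of $C(K)$. The continuous sections of a vector bundle over $K$ form a complemented subspace of some $C(K)^n$.
\item A $C^*$-algebra is, as a real Banach space, the product of two copies of its self-adjoint part. On the latter consider the bounded map $x\mapsto h(x)=\int\hat h(s)e^{isx}\,ds$, which is the identity near $0$. It is smooth, because by Duhamel's formula the $k$-th derivative of $x\mapsto e^{isx}$ has norm at most $|s|^k$.
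\end{enumerate}
\end{example}

\section{Extending smooth maps}\label{extension}

Throughout this section $M$ is a connected paracompact Hausdorff manifold as in (ii) of Theorem \ref{A}. We show that smooth maps defined near suitable closed subsets extend to all of $M$.

Separable Fr\'echet spaces are hereditarily Lindel\"of. So are Silva spaces, being countable unions of compact metrisable sets. In a locally finite open cover of $M$ by subsets of charts, each member thus meets only countably many others. As $M$ is connected the cover is countable, so $M$ is hereditarily Lindel\"of as well.

\subsection{The $C^\infty$-topology}

\begin{definition}
The \emph{$C^\infty$-topology} of a manifold is the topology with basis the sets $\{f>0\}$, for $f$ a globally defined smooth function. We speak of \emph{$C^\infty$-open} and \emph{$C^\infty$-closed} sets. A subset $A$ is \emph{locally $C^\infty$-closed} if every point of the manifold has an open neighbourhood $V$ such that $A\cap V$ is $C^\infty$-closed in the manifold $V$.
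\end{definition}

Unqualified topological terms always refer to the manifold topology. Smooth maps are continuous for the $C^\infty$-topologies. Locally $C^\infty$-closed sets are closed, and are stable under finite unions and intersections. By the Hahn--Banach theorem, closed convex subsets of model spaces are $C^\infty$-closed.

\begin{definition}
A \emph{block} is a closed subset of $M$ which lies in a chart, and whose image is closed and convex in the model space.
\end{definition}

Blocks are locally $C^\infty$-closed, and points are blocks. As $M$ is regular, every point has a neighbourhood basis of blocks.

\begin{lemma}\label{partition}
Any family $(O_\alpha)$ of $C^\infty$-open subsets of $M$ admits a subordinate smooth partition of unity on its union $O$.
\end{lemma}

\begin{proof}
As $O$ is Lindel\"of, there are smooth functions $f_1,f_2,\dots$ on $M$ such that the sets $\{f_n>2\}$ cover $O$, and each $\{f_n>0\}$ lies in some $O_\alpha$. The functions $\vartheta(f_n)\prod_{k<n}(1-\vartheta(f_k))$ form a locally finite partition of unity on $O$, with supports in $\{f_n\ge1\}$. Collect them according to $\alpha$.
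\end{proof}

\subsection{The extension theorem}

\begin{proposition}\label{tietze}
Let $A\subseteq M$ be locally $C^\infty$-closed, and let $f$ be a smooth map, defined near $A$, to a model space $F$. Then some smooth map $M\to F$ agrees with $f$ near $A$.
\end{proposition}

\begin{proof}
We first treat the case in which $M$ is a model space $E$.

\medskip\noindent\underline{Claim:} Every $x\in E$ has a closed convex neighbourhood $B$ such that $A\cap B$ is $C^\infty$-closed in $E$, and some smooth map $E\to F$ agrees with $f$ near $A\cap B$.

\medskip\noindent\underline{Proof of claim:} If $x\notin A$, choose $B$ disjoint from $A$. Otherwise, choose an open $V\ni x$ on which $f$ is defined and in which $A\cap V$ is $C^\infty$-closed. By the blid property there is a smooth $b\colon E\to V$ which is the identity near some closed convex neighbourhood $B$ of $x$. Then $A\cap B=B\cap b^{-1}(A\cap V)$ is $C^\infty$-closed, and $f\circ b$ is the required map.

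\medskip
Choose such sets $B_1,B_2,\dots$ whose interiors cover $E$, with corresponding maps $f_n\colon E\to F$, and put $C_n=B_1\cup\dots\cup B_n$. Starting from $C_0=\varnothing$ and $g_0=0$, we construct smooth maps $g_n\colon E\to F$ with $g_n=g_{n-1}$ near $C_{n-1}$ and $g_n=f$ near $A\cap C_n$.

The map $f_n-g_{n-1}$ vanishes near $D=A\cap B_n\cap C_{n-1}$. Apply Lemma \ref{partition} to the complements of $A\cap B_n$ and $C_{n-1}$. This yields a smooth function $\chi$ on $E\setminus D$ which is $1$ near $(A\cap B_n)\setminus D$ and $0$ near $C_{n-1}\setminus D$. The product $\chi\cdot(f_n-g_{n-1})$ extends smoothly by zero over $D$, and
\[
g_n=g_{n-1}+\chi\cdot(f_n-g_{n-1})
\]
has the required properties. The sequence $(g_n)$ is eventually constant on each $B_m$, so its limit is smooth and agrees with $f$ near $A$.

For general $M$, choose blocks $B_1,B_2,\dots$ whose interiors cover $M$, and put $A_n=A\cup B_1\cup\dots\cup B_n$. Starting from $A_0=A$ and $f_0=f$, we construct smooth maps $f_n$, defined near $A_n$, with $f_n=f_{n-1}$ near $A_{n-1}$.

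The image of $A_{n-1}\cap B_n$ in the chart of $B_n$ is locally $C^\infty$-closed in the whole model space. By the first case there is a smooth map $g$ on the chart domain which agrees with $f_{n-1}$ on an open set $W\supseteq A_{n-1}\cap B_n$. By normality, the disjoint closed sets $A_{n-1}\setminus W$ and $B_n\setminus W$ have disjoint open neighbourhoods $W'$ and $W''$, on which $f_{n-1}$ and $g$, respectively, are defined. Let $f_n$ be $f_{n-1}$ on $W\cup W'$ and $g$ on $W\cup W''$. The map which equals $f_n$ on $A_n$ for all $n$ is the desired extension.
\end{proof}

\begin{corollary}\label{global}\
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item Every locally $C^\infty$-closed subset of $M$ is $C^\infty$-closed. In particular, this applies to blocks.
\item For every $x\in M$ and every open $V\ni x$ there is a smooth map $M\to V$ which is the identity near $x$.
\end{enumerate}
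\end{corollary}

\begin{proof}
(1) Let $A$ be locally $C^\infty$-closed and $x\notin A$. Apply Proposition \ref{tietze} to $A\cup\{x\}$ and the function which is $0$ near $A$ and $1$ near $x$.

(2) Let $\kappa\colon U\to E$ be a chart with $x\in U\subseteq V$ and $\kappa(x)=0$. By Proposition \ref{tietze} some smooth $\tilde\kappa\colon M\to E$ agrees with $\kappa$ near $x$. Take $\kappa^{-1}\circ b\circ\tilde\kappa$, where $b\colon E\to\kappa(U)$ is smooth and is the identity near $0$.
\end{proof}

\section{Proof of the differentiable Oka principle}\label{proof}

In \S\ref{barycentres} we construct an open subset $P$ of a Hilbert space together with a map $g\colon P\to M$. In \S\ref{domination} we show that $g$ has a section up to smooth homotopy.

\subsection{Barycentres and nerves}\label{barycentres}

Let $M$ be a paracompact Hausdorff manifold. Given a family $(V_i)_{i\in I}$ of open sets, call a non-empty finite subset $J\subseteq I$ a \emph{simplex} if $\bigcap_{i\in J}V_i\neq\varnothing$. We give the standard simplex $\Delta^J\subseteq\R^J$ the subspace diffeology.

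\begin{lemma}\label{average}
There is a cover $\mathcal V$ of $M$ by convex open sets with the following property. For any family $(V_i)_{i\in I}$ of members of $\mathcal V$, repetitions allowed, and any points $a_i\in V_i$, there are smooth maps
\[
\mu_J\colon\Delta^J\times\prod_{i\in J}V_i\to M,
\]
one for each simplex $J$, such that
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $\mu_J(\lambda,y)=\mu_{J'}(\lambda|_{J'},y|_{J'})$ if $\lambda$ is supported in $J'\subseteq J$, and
\item $\mu_J(\lambda,y)=x$ if $y_i=x$ for all $i\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a locally finite cover by charts $U_\alpha$, with totally ordered index set. Choose continuous functions $\rho_\alpha\colon M\to[0,1]$, supported in $U_\alpha$, such that the interiors of the sets $\rho_\alpha^{-1}(1)$ cover $M$.

For $x\in M$ let $\alpha_1<\dots<\alpha_m$ be the indices with $x\in\operatorname{supp}\rho_\alpha$. Choose, from right to left, open neighbourhoods
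\[
x\in W_x\subseteq N_1\subseteq\dots\subseteq N_m
\]
with $N_k$ convex in the chart $U_{\alpha_k}$. Take $W_x$ so small that all other $\rho_\alpha$ vanish on it, and some $\rho_{\alpha_k}$ is identically $1$ on it. By paracompactness there is a cover $\mathcal V$ by convex open sets such that the union of the members through any given point lies in some $W_x$.

Let $J$ be a simplex, and choose $x$ with $\bigcup_{i\in J}V_i\subseteq W_x$. Put $w_\alpha=\sum_i\lambda_i\rho_\alpha(a_i)$ and $z_0=x$, and define successively
\[
z_k=(1-w_{\alpha_k})z_{k-1}+w_{\alpha_k}\sum_{i\in J}\lambda_iy_i\in N_k,
\]
where the $k$-th step is computed in the chart $U_{\alpha_k}$. Set $\mu_J(\lambda,y)=z_m$. This is a smooth map.

A step with $w_\alpha=0$ does nothing. A step with $w_\alpha=1$ discards all earlier steps, and there is at least one such step. Hence $z_m$ is obtained by running through the indices with $w_\alpha>0$, beginning at the last one with $w_\alpha=1$. This description involves neither $x$ nor the indices $i$ with $\lambda_i=0$, which proves (a). It also makes (b) evident.
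\end{proof}

Fix $(V_i)$, $(a_i)$ and $(\mu_J)$ as in the lemma. For $u\in\ell^2(I)$ write $J(u)=\{i:u_i\ge1\}$, and put
\[
P=\{u\in\ell^2(I): J(u)\text{ is a simplex, and }u_i>1\text{ for some }i\}.
\]
We have $\sup_{i\notin J(u)}u_i<1$, so $J(u')\subseteq J(u)$ for all $u'$ near $u$. Thus $P$ is open. For $u\in P$ and points $y_i\in V_i$, $i\in J(u)$, we define
\[
\langle u,(y_i)\rangle=\mu_{J(u)}(\lambda,(y_i)),\qquad\lambda_i=\vartheta(u_i)\Big/\sum_j\vartheta(u_j).
\]
Suppose that $u$ depends smoothly on a parameter $z$, and that for each $z_0$ the points $y_i$ with $i\in J(u(z_0))$ are defined and smooth near $z_0$. Then $\langle u,(y_i)\rangle$ is smooth in $z$, because by (a) it is computed near $z_0$ by the single map $\mu_{J(u(z_0))}$. In particular, we obtain a smooth map
\[
g\colon P\to M,\qquad g(u)=\langle u,(a_i)\rangle.
\]

\subsection{Domination by the nerve}\label{domination}

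\begin{proposition}\label{dominate}
Let $M$ be a connected paracompact Hausdorff manifold satisfying (i) or (ii) of Theorem \ref{A}. For a suitable family $(V_i)$ there is a smooth map $f\colon M\to P$ such that $gf$ is smoothly homotopic to $\id_M$.
\end{proposition}

\begin{proof}
Write $\sigma(t)=\vartheta(t+1)$, so that $\sigma(0)=0$ and $\sigma(1)=1$.

\medskip\noindent\underline{Case (i):} Let $(V_i)$ be the cover $\mathcal V$, let $(\varphi_i)$ be a subordinate smooth partition of unity, and put $f_i=2\varphi_i/\sum_j\varphi_j^2$. Since $\max_i\varphi_i\ge\sum_j\varphi_j^2$, the map $f=(f_i)$ takes values in $P$. The required homotopy is
\[
(x,t)\mapsto\big\langle f(x),\big((1-\sigma(t))x+\sigma(t)a_i\big)\big\rangle.
\]

\noindent\underline{Case (ii):} By Corollary \ref{global}(2), $M$ is covered by open sets $D$ for each of which there is a smooth map, from $M$ to a member of $\mathcal V$, which is the identity on $D$. Pass to an open star refinement, and then use that $M$ is Lindel\"of. We obtain blocks $B_1,B_2,\dots$ whose interiors cover $M$, members $V_n$ of $\mathcal V$, and smooth maps $b_n\colon M\to V_n$ such that
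\begin{equation}\label{star}
b_n(x)=x\quad\text{whenever }x\in B_m\text{ and }B_m\cap B_n\ne\varnothing.
\end{equation}
We form $P$ from the family $(V_n)_{n\ge1}$.

If $B_n\cap B_m=\varnothing$, then Corollary \ref{global}(1) and Lemma \ref{partition} provide a smooth function $c_{nm}$ on $M$ which is $1$ on $B_n$ and $0$ on $B_m$. Otherwise put $c_{nm}=1$. Define $u\colon M\times\R\to\ell^2$ by
\[
u_n(x,s)=2\vartheta(s-n+2)\prod_{m\ge1}\Big(1-\vartheta(s-m+2)\big(1-c_{nm}(x)\big)\Big).
\]
For $s\le N$, with $N$ an integer, only the indices $n,m\le N$ contribute. In this range $u(x,s)$ is thus a smooth function of $s$ and of the finitely many numbers $c_{nm}(x)$ with $n,m\le N$. In particular, $u$ is smooth.

Let $x\in B_m$ and $s\ge m$. Then $u_m(x,s)=2$, and $u_n(x,s)=0$ whenever $B_n\cap B_m=\varnothing$. By (\ref{star}), every $n$ with $u_n(x,s)\neq0$ satisfies $x=b_n(x)\in V_n$. Therefore
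\begin{equation}\label{eventually}
u(x,s)\in P\quad\text{and}\quad\big\langle u(x,s),(b_n(x))\big\rangle=x\qquad\text{for }x\in B_m,\ s\ge m.
\end{equation}

\noindent\underline{Claim:} There is a smooth function $\tau\colon M\to[1,\infty)$ such that $u(x,s)\in P$ for all $s\ge\tau(x)$.

\medskip\noindent\underline{Proof of claim:} Put $O_k=\{x:u(x,s)\in P\text{ for all }s\ge k\}$. These sets cover $M$, as $B_k\subseteq O_k$. Fix $k$ and $m$, and let $N=\max(k,m)$. By (\ref{eventually}), $O_k$ agrees on $B_m$ with
\[
\{x\in M:u(x,s)\in P\text{ for all }s\in[k,N]\}.
\]
Since $P$ is open and $[k,N]$ is compact, this set is the preimage of an open subset of $\R^{N\times N}$ under the smooth map $(c_{ij})_{i,j\le N}$. It is therefore $C^\infty$-open. Hence $M\setminus O_k$ is locally $C^\infty$-closed, and $O_k$ is $C^\infty$-open by Corollary \ref{global}(1).

Let $(\varphi_k)$ be a smooth partition of unity subordinate to $(O_k)$, as provided by Lemma \ref{partition}, and put $\tau=\sum_kk\varphi_k$. If $k$ is the least index with $\varphi_k(x)\neq0$, then $x\in O_k$ and $\tau(x)\ge k$. This proves the claim.

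\medskip
Now put $f(x)=u(x,\tau(x)+1)$, and define
\[
H(x,0)=x,\qquad H(x,t)=\big\langle u(x,\tau(x)+t^{-2}),(b_n(x))\big\rangle\quad(t\neq0).
\]
The map $H$ is smooth where $t\ne0$. By (\ref{eventually}) we have $H(x,t)=x$ for $x\in B_m$ and $t^2\le1/m$, so $H$ is smooth everywhere. It joins $\id_M$ to the map $x\mapsto\langle f(x),(b_n(x))\rangle$. The latter is joined to $gf$ by
\[
(x,t)\mapsto\big\langle f(x),\big((1-\sigma(t))b_n(x)+\sigma(t)a_n\big)\big\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Proposition \ref{dominate} to each component. This exhibits $M$ as a smooth homotopy retract of a disjoint union of open subsets of Hilbert spaces. Now apply Theorem \ref{hilbert} and Lemma \ref{retract}.
\end{proof}

\section{Counterexamples}\label{counter}

In \S\ref{recognition} we show that the blid property follows from a first order condition at a single point. We use this in \S\ref{rigid} to prove Theorem \ref{B}, and then treat $\ell^p$ in \S\ref{lp}.

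In \S\ref{recognition} and \S\ref{rigid}, $E$ is a non-zero separable Banach space. We fix functionals $\ell_1,\ell_2,\dots$ of norm $1$ with $\|x\|=\sup_k\ell_k(x)$ for all $x\in E$.

\subsection{A recognition principle for the blid property}\label{recognition}

\begin{proposition}\label{recognise}
Let $L\subseteq E$ be a closed affine subspace of finite codimension, and $G\colon L\to E$ a bounded smooth map. Suppose that the derivative of $G$ at some point is the restriction of $T+R$, where $T\colon E\to E$ is an invertible operator and $R$ has finite rank. Then $E$ has the blid property.
\end{proposition}

\begin{proof}
W.l.o.g.\ the point is $0$. Let $Q$ be a bounded projection onto $L$. The derivative of $G\circ Q$ at $0$ has the form $T+\sum_{i=1}^j\xi_i(\cdot)v_i$, with $\xi_i\in E^*$ and $v_i\in E$. Replace $G$ by
\[
x\mapsto T^{-1}\Big(G(Qx)-G(0)-\sum_i\sin(\xi_i(x))v_i\Big).
\]
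Then $G\colon E\to E$ is bounded and smooth, with $G(0)=0$ and $DG(0)=\id$. Write $N=\id-G$. After conjugating by a homothety we may assume that $\|DN(y)\|\le\frac12$ for $\|y\|\le4$.

Define smooth maps $y_n\colon E\to E$ by $y_0=0$ and $y_{n+1}(x)=x+N(y_n(x))$. On the ball $\Omega=\{\|x\|<2\}$ the contraction principle gives $\|y_n\|<4$ and $\|y_n-y\|\le4\cdot2^{-n}$, where $G(y(x))=x$. The limit $y$ is smooth by the inverse function theorem.

\medskip\noindent\underline{Claim:} For every $k$, each $x_0\in\Omega$ has a neighbourhood on which $\|D^ky_n-D^ky\|=O((3/4)^n)$ uniformly.

\medskip\noindent\underline{Proof of claim:} The case $k=0$ is done. For $k\ge1$ the chain rule gives
\[
D^ky_{n+1}=DN(y_n)\circ D^ky_n+R_k(y_n,Dy_n,\dots,D^{k-1}y_n),
\]
with $R_k$ a smooth map independent of $n$. The same identity holds with $y$ in place of $y_n$ and $y_{n+1}$. Smooth maps are locally Lipschitz. By induction on $k$, we may therefore choose $n_0$ and a neighbourhood of $x_0$ such that the suprema $e_n$ of $\|D^ky_n-D^ky\|$ over it satisfy
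\[
e_{n_0}<\infty,\qquad e_{n+1}\le\tfrac12e_n+C(3/4)^n\quad(n\ge n_0).
\]
The claim follows.

\medskip
The function $\phi=\sum_k2^{-k}\vartheta\circ\ell_k\ge0$ is smooth, has bounded derivatives of every order, and vanishes precisely on the closed unit ball. Put
\[
Y=\sum_{n\ge0}\big(1-\vartheta(n\phi)\big)(y_{n+1}-y_n).
\]
Where $\phi>0$ this sum is locally finite. On $\Omega$ the $k$-th derivative of the $n$-th term is, locally uniformly, $O(n^k(3/4)^n)$. Hence $Y\colon E\to E$ is smooth, and it agrees with $y$ on the unit ball. The smooth map $G\circ Y$ is bounded, and is the identity on the unit ball.
\end{proof}

\subsection{Rigid open sets}\label{rigid}

Assume that $E$ does not have the blid property. Choose unit vectors $v_n$, with $\ell_1(v_n)\ne0$, such that every unit vector is the limit of a subsequence. Choose numbers $0<r_n<1/n$ such that the vectors $a_n=r_nv_n$ satisfy $|\ell_1(a_{n+1})|\le\frac14|\ell_1(a_n)|$. Put
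\[
L_n=\{x:\ell_k(x)=\ell_k(a_n)\text{ for all }k\le n\},\qquad S=\{0\}\cup\bigcup_{n\ge1}L_n.
\]
The set $S$ is weakly closed. Indeed, if $x\notin S$ then $\ell_k(x)>0$ for some $k$. The weak neighbourhood $\{\ell_k>\ell_k(x)/2\}$ of $x$ misses $0$, and meets only finitely many of the weakly closed sets $L_n$.

\begin{proposition}\label{fixed}
Let $U$ be an open set with
\begin{equation}\label{thin}
S\subseteq U\subseteq\{x\in E:\|x\|\cdot\operatorname{dist}(x,S)<1\},
\end{equation}
and let $H\colon U\times\R\to U$ be a smooth homotopy with $H_0=\id_U$. Then $H_t(0)=0$ and $DH_t(0)=\id$ for all $t\ge0$.
\end{proposition}

\begin{proof}
\underline{Claim:} If $DH_t(a_n)$ is invertible, then $H_t(a_n)\in S$.

\medskip\noindent\underline{Proof of claim:} Suppose that $H_t(a_n)\notin S$. As $S$ is weakly closed, there is a smooth Lipschitz function $\psi$ on $E$ which vanishes on $S$ but not at $H_t(a_n)$: compose a suitable linear map $E\to\R^j$ with a compactly supported smooth function. Then $|\psi|\le C\operatorname{dist}(\cdot,S)$, so by (\ref{thin}) the smooth map
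\[
G\colon L_n\to E,\qquad G(x)=\psi(H_t(x))\,H_t(x)
\]
is bounded. Its derivative at $a_n$ is the restriction of $\psi(H_t(a_n))DH_t(a_n)$ plus an operator of rank at most one. By Proposition \ref{recognise}, $E$ has the blid property, a contradiction.

\medskip
The set of $t$ for which the conclusion holds is closed and contains $0$. It thus suffices to show that if it contains $[0,T]$, then it contains $[0,T']$ for some $T'>T$. The operator $DH_t(x)$ depends continuously on $(x,t)$, and $a_n\to0$. By compactness there are $T'>T$ and $n_0$ such that $DH_t(a_n)$ is invertible for all $t\in[0,T']$ and $n\ge n_0$.

For $n\ge n_0$ the claim shows that $t\mapsto H_t(a_n)$, $t\in[0,T']$, is a path in $S$ starting at $a_n$. As $\ell_1$ takes only countably many values on $S$, it is constant along this path. The path therefore stays in $S\cap\{\ell_1=\ell_1(a_n)\}=L_n$, that is,
\[
\ell_k(H_t(r_nv_n))=r_n\ell_k(v_n)\qquad\text{for }t\in[0,T'],\ n\ge\max(k,n_0).
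\]
Letting $n\to\infty$ gives $H_t(0)=0$. Dividing by $r_n$, and passing to a subsequence with $v_n\to v$, gives $\ell_k(DH_t(0)v)=\ell_k(v)$ for every $k$ and every unit vector $v$. Hence $DH_t(0)=\id$.
\end{proof}

\begin{lemma}\label{exists}
There is a contractible open set $U$ satisfying (\ref{thin}).
\end{lemma}

\begin{proof}
Let $B$ be the open unit ball. Choose continuous affine projections $Q_n\colon E\to L_n$, and put
\[
\delta_n=\tfrac14|\ell_1(a_n)|,\qquad R_n=1+\sup_{x\in B}\|Q_nx\|,\qquad W_n=\Big\{x:\|x-Q_nx\|<\frac{\delta_n}{\max(R_n,\|Q_nx\|)}\Big\}.
\]
Let $U=B\cup\bigcup_nW_n$. For $x\in B$ we have $\|x\|\operatorname{dist}(x,S)\le\|x\|^2<1$. For $x\in W_n$ we have
\[
\|x\|\operatorname{dist}(x,S)\le(\|Q_nx\|+1)\,\|x-Q_nx\|<2\delta_n<1.
\]
Thus (\ref{thin}) holds.

On $W_n$ we have $|\ell_1-\ell_1(a_n)|<\delta_n$, so the sets $W_n$ are pairwise disjoint. Each $W_n$ deformation retracts linearly onto $L_n$, and is thus contractible. The intersection
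\[
B\cap W_n=\{x\in B:\|x-Q_nx\|<\delta_n/R_n\}
\]
is convex and contains $a_n$. The nerve of the cover $\{B,W_1,W_2,\dots\}$ is a cone with apex $B$, so $U$ is contractible by the nerve theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The implication (I) $\implies$ (II) is Theorem \ref{A}, the implication (II) $\implies$ (III) is trivial, and (III) $\implies$ (IV) is Lemma \ref{contractible}. If (I) fails, then Lemma \ref{exists} and Proposition \ref{fixed} yield a contractible open set whose identity map is not smoothly homotopic to a constant map, so that (IV) fails.
\end{proof}

\subsection{The spaces $\ell^p$}\label{lp}

Denote by $e_n$ and $e_n^*$ the standard basis of $\ell^p$ and its coordinate functionals. We use two classical facts. The first is Stegall's variational principle, which applies since $\ell^p$ is a separable dual space, and so has the Radon--Nikod\'ym property.

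\begin{theorem}[\cite{Ste78}]\label{stegall}
Let $1\le p<\infty$, and let $\Phi$ be a continuous function, bounded above, on a closed ball in $\ell^p$. Then there are functionals $\xi\in(\ell^p)^*$ of arbitrarily small norm such that $\Phi+\xi$ attains its maximum on the ball. \qed
\end{theorem}

\begin{lemma}[cf.\ \cite{BF66}]\label{pitt}
If $A$ is a bounded $k$-linear form on $\ell^p$ with $2\le k<p$, then $A(e_n,\dots,e_n)\to0$.
\end{lemma}

\begin{proof}
Let $F$ be a finite set of indices. Averaging over independent random signs $\epsilon^j_n$ gives
\[
\sum_{n\in F}A(e_n,\dots,e_n)=\mathbf E\,A\Big(\sum_{n\in F}\epsilon^1_ne_n,\dots,\sum_{n\in F}\epsilon_n^{k-1}e_n,\sum_{n\in F}\epsilon^1_n\cdots\epsilon^{k-1}_ne_n\Big).
\]
The right hand side has modulus at most $\|A\||F|^{k/p}=o(|F|)$. So for each $c>0$ only finitely many terms exceed $c$, and only finitely many are below $-c$.
\end{proof}

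\begin{proposition}\label{noblid}
If $1\le p<\infty$ is not an even integer, then $\ell^p$ does not have the blid property.
\end{proposition}

\begin{proof}
Suppose that $b\colon\ell^p\to\ell^p$ is bounded, smooth, and the identity near $0$. Fix a free ultrafilter on the positive integers, and write $\lim_n$ for limits along it. For a bounded operator $T$ on $\ell^p$ put $\tr T=\lim_ne_n^*(Te_n)$. This bounded linear functional sends the identity to $1$ and vanishes on operators of rank one. Define smooth maps
\[
\gamma(x)=\tr Db(x),\qquad G(x)=\vartheta(2\gamma(x))\,(b(x)+e_1),
\]
and put $K=\sup_x\|b(x)+e_1\|$. Then $\|G(0)\|=1$ and $\|G\|\le K$. Since $\vartheta(2\gamma)$ vanishes where $\gamma\le\frac12$, we have
\begin{equation}\label{trace}
\tr DG(x)=\vartheta(2\gamma(x))\gamma(x)\ge\|G(x)\|/(2K).
\end{equation}

Fix $0<\varepsilon<(4K)^{-p}$, and put $\Phi(x)=\|G(x)\|^p-\varepsilon\|x\|^p$. Choose $R$ with $\varepsilon R^p\ge K^p$. By Theorem \ref{stegall} there is a functional $\xi$, with $\|\xi\|\le1/(2R)$, such that $\Phi+\xi$ attains its maximum over the closed ball of radius $R$ at some point $x$. As $\Phi(0)=1$ we have $\Phi(x)\ge\frac12$. Hence $\|x\|<R$ and $\|G(x)\|\ge\frac12$. By (\ref{trace}) the number $c=\tr DG(x)$ satisfies $c\ge1/(4K)$, so that $c^p>\varepsilon$.

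For small $t$ and all $n$, maximality gives $\Phi(x+te_n)+\Phi(x-te_n)\le2\Phi(x)$. Since $\|x\pm te_n\|^p\to\|x\|^p+|t|^p$, we obtain
\begin{equation}\label{upper}
\lim_n\big(\|G(x+te_n)\|^p+\|G(x-te_n)\|^p\big)\le2\|G(x)\|^p+2\varepsilon|t|^p.
\end{equation}

We now bound the left hand side from below. Let $g(t)\in\ell^p$ be the coordinatewise limit of $G(x+te_n)$ along the ultrafilter. Each derivative of $G$ is bounded on some neighbourhood of $x$, so the Taylor remainders below are uniform in $n$. First, $\lim_ne_n^*G(x+te_n)=ct+O(t^2)$. Retain only the first $N$ coordinates and the $n$-th coordinate of $G(x+te_n)$, take the limit in $n$, and then let $N\to\infty$. This yields
\begin{equation}\label{lower1}
\lim_n\|G(x+te_n)\|^p\ge\|g(t)\|^p+c^p|t|^p+o(|t|^p).
\end{equation}
Next, with $m=\lfloor p\rfloor$,
\[
\frac{G(x+te_n)+G(x-te_n)}2=G(x)+\sum_{\substack{2\le k\le m\\k\text{ even}}}\frac{t^k}{k!}D^kG(x)(e_n,\dots,e_n)+O(|t|^{m+1}).
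\]
As $p$ is not an even integer, every $k$ in the sum is less than $p$. By Lemma \ref{pitt} the sum tends to $0$ coordinatewise. Therefore
\[
\big\|\tfrac12(g(t)+g(-t))-G(x)\big\|=O(|t|^{m+1})=o(|t|^p),
\]
and the convexity of $\|\cdot\|^p$ gives
\begin{equation}\label{lower2}
\|g(t)\|^p+\|g(-t)\|^p\ge2\|G(x)\|^p-o(|t|^p).
\end{equation}
Combining (\ref{upper}), (\ref{lower1}) for $\pm t$, and (\ref{lower2}), we find $2(c^p-\varepsilon)|t|^p\le o(|t|^p)$ as $t\to0$. This contradicts $c^p>\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For even $p$ apply Example \ref{examples}. For other $p$, Proposition \ref{noblid} and Theorem \ref{B} provide a contractible open set $U\subseteq\ell^p$ which is not smoothly contractible. In a Banach space $\ell^p\oplus E'$ the open set $U\times E'$ is contractible and retracts smoothly onto $U$. It is thus not smoothly contractible, and by Lemma \ref{contractible} it is not Oka cofibrant. This applies to $L^p[0,1]$, in which the indicator functions of a sequence of disjoint intervals span a complemented copy of $\ell^p$.
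\end{proof}

\end{document}
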